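\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\lozenge$\par\medskip}

\begin{document}
\title{The complexity of the relation of isometry between renormings of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that isometry is already a universal orbit equivalence relation on a family of pairwise almost isometric norms on $\ell_2$, arbitrarily close to the Euclidean one, whose fourth powers are polynomials. Universality also holds among the renormings of any separable space with a complemented copy of $\ell_2$ or $L_1$, but fails among those of a certain space containing $\ell_2$.
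\end{abstract}

\section{Introduction}
Melleray \cite{Mel} proved that classifying separable Banach spaces up to isometry is as hard as classifying the orbits of an arbitrary Borel action of a Polish group. The spaces he uses are far from being reflexive, and one might expect an easier problem for spaces with a good geometry. We show that the full complexity is present arbitrarily close to Hilbert space. We first fix our terminology and describe earlier work; for descriptive set theory we rely on \cite{Kec}.

\medskip\noindent{\bf (A) Notations, definitions.}\\
Banach spaces are real and separable. Isometries are surjective; between Banach spaces they may be taken linear, by the Mazur--Ulam theorem. Two spaces are \emph{almost isometric} if for every $\eta>0$ there is an isomorphism $T$ between them with $\|T\|\,\|T^{-1}\|\le1+\eta$.

We code Banach spaces by the closed subspaces of $C[0,1]$, with the Effros Borel structure. A family $(N_a)$ of equivalent norms on a space $X$, indexed by a standard Borel space, is \emph{Borel} if $a\mapsto N_a(u)$ is Borel for each $u\in X$. Codes for the spaces $(X,N_a)$ can then be chosen in a Borel way \cite{CDDK}.

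Let $E_u$ be the universal relation among those induced by Borel actions of Polish groups. We say that isometry is \emph{complete on} a class of Banach spaces if there is a Borel reduction of $E_u$ to isometry with all its values in that class. By \cite{Mel}, isometry of Banach spaces Borel reduces to $E_u$, so no class can be more complex than this.

\medskip\noindent{\bf (B) Earlier results.}\\
In \cite{Mel}, isometry is shown to be complete on Lipschitz-free spaces. The work of Sabok \cite{Sab} on Choquet simplices gives completeness on $L_1$-preduals, and that of Zielinski \cite{Zie} on compact spaces gives it on $C(K)$-spaces. Since one may restrict to continua \cite{CG}, Milutin's theorem yields completeness on a single isomorphism class, that of $C[0,1]$. Niwi\'nski \cite{Niw} recently used $C(K)$-spaces to treat lattice isometry. To our knowledge, completeness was not known even on the class of all reflexive spaces.

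Renormings of $\ell_2$ were used as codes by C\'uth, Doucha and Kurka \cite{CDK}, in order to compare the Gromov--Hausdorff and Banach--Mazur distances. The metric spaces they code in this way are uniformly discrete, so that their isometry relation is classifiable by countable structures and lies strictly below $E_u$.

\medskip\noindent{\bf (C) Codes for Polish metric spaces.}\\
Let $\mathcal M$ be the Polish space of all pseudometrics on $\N$. For $d\in\mathcal M$, let $M_d$ be the complete metric space obtained from $(\N,d)$. As in \cite{Mel}, our starting point is the following result.

\begin{thm*}\emph{(Clemens, Gao, Kechris \cite{CGK,GK})}
The relation ``$M_d$ and $M_{d'}$ are isometric'' on $\mathcal M$ is Borel bireducible with $E_u$.
\end{thm*}

\noindent{\bf (D) Organization of the article and statement of the main theorems.}\\
In Section 2 we replace a Polish metric space by a colouring of the random graph, considered up to the automorphisms which preserve a certain measure class. In Section 3 we write the colouring, the graph and the measure class into a form of degree four. This gives our main result, where $|\cdot|$ is the Euclidean norm.

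\begin{thmA}
For every $\eps>0$ there is a Borel family $(N_d)_{d\in\mathcal M}$ of norms on $\ell_2$ such that:
\begin{enumerate}
\item[(1)] $|u|\le N_d(u)\le(1+\eps)|u|$ for all $u$, and $N_d^4$ is a continuous homogeneous polynomial of degree $4$;
\item[(2)] the spaces $(\ell_2,N_d)$ are pairwise almost isometric;
\item[(3)] $(\ell_2,N_d)$ and $(\ell_2,N_{d'})$ are isometric if and only if $M_d$ and $M_{d'}$ are.
\end{enumerate}
In particular, isometry between these spaces is Borel bireducible with $E_u$.
\end{thmA}

These norms are real analytic away from $0$, uniformly convex and uniformly smooth. The degree is optimal: if $N^n$ is a homogeneous polynomial and $1\le n<4$, then $n=2$ and $N$ is Euclidean. So is (2), which says that all the Banach--Mazur distances in the family are equal to $1$.

It is then natural to ask whether isometry is complete on the renormings of \emph{every} infinite-dimensional space. In Section 4 we prove this for a large class of spaces, including $L_p[0,1]$ for all $1\le p<\infty$, and disprove it in general.

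\begin{thmB}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item[(1)] If $X$ has a complemented subspace isomorphic to $\ell_2$ or to $L_1[0,1]$, then isometry is complete on a class of pairwise almost isometric renormings of $X$.
\item[(2)] If the algebra of bounded operators on $X$ is norm separable, then isometry is not complete on the spaces isomorphic to $X$. Some such $X$ contain $\ell_2$, so ``complemented'' cannot be omitted in (1).
\end{enumerate}
\end{thmB}

\section{Colourings of the random graph}
We begin by storing $M_d$ in a countable structure with a base point which is known only up to a summable error. This error is what allows us to forget the chosen dense subset of $M_d$. The general techniques are classical: amalgamation in the style of Fra\"\i ss\'e, approximate back-and-forth, and, at the end of the section, a tower in the style of Kat\v etov \cite{Kat}.

A \emph{box} is a triple $A=(W,c,\Omega)$. Here $W$ is a finite set of \emph{switches}, $\Omega$ is a nonempty family of subsets of $W$, called \emph{points}, and $c$ assigns a positive rational to each nonempty $s\subset W$ in such a way that
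$$c(s)\le\delta(s):=\sum_{w\in s}c(\{w\}).$$
We call $\delta(s)$ the \emph{weight} of $s$. Given $d\in\mathcal M$, a \emph{labelling} of $A$ is a map $f\colon\Omega\to\N$ such that
$$d(f(y),f(z))<c(y\sd z)\quad\text{whenever }y\ne z.$$

An \emph{embedding} $e\colon A\to B$ is a pair $(j,t)$, where $j\colon W_A\to W_B$ is injective, $c_B(j(s))=c_A(s)$ for all $s$, and $t\subset W_B$. Writing $e(z)=j(z)\sd t$, we require that
\begin{quote}
$e(\Omega_A)\subset\Omega_B$, and each $y\in\Omega_B$ agrees on $j(W_A)$ with some $e(z)$, $z\in\Omega_A$.
\end{quote}
Embeddings compose, by the rule $(j',t')\circ(j,t)=(j'j,\,j'(t)\sd t')$. If $g$ is a labelling of $B$, then $g\circ e$ is one of $A$. An embedding between labelled boxes is \emph{labelled} if it preserves the labels. We say that $B$ \emph{extends} $A$ if $(\text{inclusion},\emptyset)$ is a (labelled) embedding. In this case $y\cap W_A\in\Omega_A$ for every $y\in\Omega_B$.

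\begin{lem}\label{amalg}
Let $e\colon A\to B$ and $e'\colon A\to C$ be labelled embeddings. There are a labelled box $C^+$ extending $C$ and a labelled embedding $h\colon B\to C^+$ such that $h\circ e=e'$.
\end{lem}
\begin{pf}
Translating all points of a labelled box by a fixed set, $z\mapsto z\sd t$, gives an isomorphic labelled box. We translate $B$ and $C$ and rename switches so that both extend $A$ and $W_B\cap W_C=W_A$. At the end we translate the result back by the set used for $C$.

Take $W_B\cup W_C$ as switches and $\Omega_B\cup\Omega_C$ as points. Keep $c$ on the subsets of $W_B$ and of $W_C$, and put $c=\delta$ on the other sets. A point of $\Omega_B$ or $\Omega_C$ which is contained in $W_A$ lies in $\Omega_A$, so the two labellings combine into one map $f$. If $z\in\Omega_C$, then $z\cap W_B=z\cap W_A\in\Omega_B$, and symmetrically; so the new box extends both $B$ and $C$.

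It remains to check the inequality for $y\in\Omega_B\setminus\Omega_A$ and $z\in\Omega_C\setminus\Omega_A$. Passing through $y\cap W_A$ and $z\cap W_A$, we get
$$d(f(y),f(z))<\delta(y\setminus W_A)+\delta((y\sd z)\cap W_A)+\delta(z\setminus W_A)=\delta(y\sd z),$$
and $\delta(y\sd z)=c(y\sd z)$ by definition.
\end{pf}

We need three ways of extending a labelled box $(A,f)$. In each of them $c(s)=\delta(s)$ for the sets $s$ containing a new switch, unless otherwise stated. The required inequalities follow from the triangle inequality.
\begin{enumerate}
\item[(a)] Let $z\in\Omega$, $n\in\N$, and let $\eta>d(f(z),n)$ be rational. Add a switch $w$ of weight $\eta$ and the point $z\cup\{w\}$, with label $n$.
\item[(b)] Let $y,z\in\Omega$, and let $\eta>0$ and $q>d(f(y),f(z))$ be rational. Add switches $w,w'$ of weight $\eta$ and points $y\cup\{w\}$, $z\cup\{w'\}$ with labels $f(y)$, $f(z)$. For $s_0=(y\sd z)\cup\{w,w'\}$, put $c(s_0)=\min(\delta(s_0),q)$. Note that no other pair of points has symmetric difference $s_0$.
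\item[(c)] Let $f'$ be a second labelling of $A$, and let $\eta$ be a rational with $d(f(z),f'(z))<\eta$ for all $z$. Add a switch $w$ of weight $\eta$ and all the points $z\cup\{w\}$, $z\in\Omega$, with labels $f'(z)$. Then $(\text{inclusion},\{w\})$ is a labelled embedding of $(A,f')$.
\end{enumerate}

To each $d$ we now associate a \emph{tower} of labelled boxes $A_n=(W_n,c,\Omega_n)$, each extending the previous one, with the $W_n$ initial segments of $\N$. An embedding into the tower means an embedding into some $A_n$. We require:
\begin{quote}
$(*)$ If $e\colon A\to B$ is a labelled embedding and $e'$ is a labelled embedding of $A$ into the tower, there is a labelled embedding $h$ of $B$ into the tower with $h\circ e=e'$.
\end{quote}
Start with $W_0=\emptyset$, its only point having label $0$. Independently of $d$, list all finite data $(A,B,e,n,e')$, with switches and labels in $\N$, each of them infinitely often. At step $m$, check whether the $m$th item consists of labelled boxes for $d$ and labelled embeddings $e\colon A\to B$, $e'\colon A\to A_n$ with $n\le m$. If so, obtain $A_{m+1}$ by applying Lemma \ref{amalg} to $B$ and $A_m$ in a fixed way. If not, let $A_{m+1}=A_m$. The test involves only $A_n$ and finitely many inequalities on $d$, so each $A_m$ is a Borel function of $d$.

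Write $\Omega_\infty=\bigcup\Omega_n$, and let $f$ be the union of the labellings. By (a) and $(*)$, $\bigcup W_n=\N$ and $f(\Omega_\infty)=\N$. We extend $\delta$ to infinite sets by the same formula. Let
$$\mathcal P=\{(s,y\cap s)\colon s\subset\N\text{ finite and nonempty},\ y\in\Omega_\infty\}.$$
The pair $(c,\mathcal P)$, in which labels no longer appear, is the \emph{system} of $d$. An \emph{isomorphism} from $(c,\mathcal P)$ to $(c',\mathcal P')$ is a pair $(j,t)$, where $j$ is a permutation of $\N$ and $t\subset\N$, such that $\delta'(t)<\infty$ and, for all finite nonempty $s$ and all $u\subset s$,
\begin{equation}\label{iso}
c'(j(s))=c(s),\qquad (s,u)\in\mathcal P\iff\big(j(s),\,j(u)\sd(t\cap j(s))\big)\in\mathcal P'.
\end{equation}

\begin{prop}\label{systems}
$M_d$ and $M_{d'}$ are isometric if and only if the systems of $d$ and $d'$ are isomorphic.
\end{prop}
\begin{pf}
We first recover $M_d$ from its system. Let $Z\supset\Omega_\infty$ be the set of all $z\subset\N$ of finite weight such that $(s,z\cap s)\in\mathcal P$ for all finite nonempty $s$. Let $\rho$ be the largest pseudometric on $Z$ such that $\rho(y,z)\le\delta(y\sd z)$ for all $y,z$, and $\rho(y,z)\le c(y\sd z)$ whenever $y\sd z$ is finite and nonempty. An isomorphism $(j,t)$ gives a bijection $z\mapsto j(z)\sd t$ from $Z$ to $Z'$, which carries $\rho$ to $\rho'$. So it suffices to show that $M_d$ is the complete metric space obtained from $(Z,\rho)$.

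If $z\in Z$, then $z\cap W_n\in\Omega_n$ and $\delta(z\setminus W_n)\to0$. Hence $\Omega_\infty$ is $\rho$-dense, and $f(z)=\lim f(z\cap W_n)$ exists in $M_d$. Passing to the limit, we see that $d(f(y),f(z))$ satisfies both bounds in the definition of $\rho$, so it is at most $\rho(y,z)$. Conversely, for $y,z\in\Omega_\infty$, (b) and $(*)$ give $\rho(y,z)\le2\eta+q$ for all rationals $\eta>0$ and $q>d(f(y),f(z))$. Thus $f$ is distance-preserving on $\Omega_\infty$, with dense range, as needed.

Now assume that $M_d$ and $M_{d'}$ are isometric. Identify them with one space $M$, so that the labels of the two towers range over two dense subsets of $M$. We construct boxes $B_k$, embeddings $i_k\colon B_k\to B_{k+1}$, and embeddings $e_k=(j_k,t_k)$, $e'_k=(j'_k,t'_k)$ of $B_k$ into the two towers, such that $f\circ e_k$ and $f'\circ e'_k$ are at distance less than $2^{-k}$ at every point. Let $B_0$ have no switches, and send its only point $b_0$ to two points whose labels are at distance less than $1$.

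Let $k$ be even. Choose $n\ge k$ such that $e_k$ is an embedding into $A_n$. Put $B_{k+1}=A_n$ and $i_k=e_k$, and let $e_{k+1}$ be the identity. Since labellings are defined by finitely many strict inequalities, $B_{k+1}$ has a labelling $g$ for $d'$ which is everywhere at distance less than $2^{-k-1}$ from $f$. The labellings $f'\circ e'_k$ and $g\circ i_k$ of $B_k$ are then at distance less than $2^{1-k}$. By (c) and $(*)$, the second tower has a switch $w$ of weight $2^{1-k}$ such that $(j'_k,t'_k\sd\{w\})$ is a labelled embedding of $(B_k,g\circ i_k)$. By $(*)$ again, there is a labelled embedding $e'_{k+1}$ of $(B_{k+1},g)$ into that tower with
$$e'_{k+1}\circ i_k=(j'_k,\,t'_k\sd\{w\}).$$
For odd $k$, exchange the roles of the two towers.

The partial maps $j'_kj_k^{-1}$ increase to a permutation $j$ of $\N$ which carries $c$ to $c'$. Put $b_{k+1}=i_k(b_k)$, $a_k=e_k(b_k)$ and $a'_k=e'_k(b_k)$. The weights of $a_k\sd a_{k+1}$ and $a'_k\sd a'_{k+1}$ are at most $2^{1-k}$. So $a_k$ and $a'_k$ converge pointwise to sets $a$ and $a'$ of finite weight, and $t=j(a)\sd a'$ satisfies $\delta'(t)<\infty$.

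Fix a finite nonempty $s$. Take $k$ so large that $s$ lies in the range of $j_k$, $a_k$ agrees with $a$ on $s$, and $a'_k$ agrees with $a'$ on $j(s)$. For each point $z$ of $B_k$ we have $e'_k(z)\sd a'_k=j(e_k(z)\sd a_k)$, whence
$$e'_k(z)\cap j(s)=j(e_k(z)\cap s)\sd(t\cap j(s)).$$
By the definition of an embedding, the sets $e_k(z)\cap s$ are exactly the $u$ with $(s,u)\in\mathcal P$, and likewise for $e'_k$ and $j(s)$. This proves \eqref{iso}.
\end{pf}

We next put all systems inside a single graph. Consider the countable set
$$\Lambda=\{\tfrac12\}\cup\{\tfrac12\pm\tfrac14\min(1,\sqrt q)\colon q\in\Q,\ q>0\}\subset[\tfrac14,\tfrac34].$$
Fix a countable graph $V$ and a map $p\colon V\to\Lambda$ with the following extension property: for all disjoint finite $F,F'\subset V$ and $\lambda\in\Lambda$, some $v\notin F\cup F'$ with $p(v)=\lambda$ is adjacent to every vertex of $F$ and to none of $F'$. Then $V$ is the random graph, and $(V,p)$ is unique up to isomorphism by the usual back-and-forth argument. Let
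$$G=\Big\{\pi\in\mathrm{Aut}(V)\colon\sum_{v\in V}\big(p(\pi v)-p(v)\big)^2<\infty\Big\}.$$

\begin{thm}\label{colour}
There is a Borel map $d\mapsto\kappa_d$ from $\mathcal M$ to $[0,1]^V$ such that, for all $d,d'$:
\begin{enumerate}
\item[(1)] $M_d$ and $M_{d'}$ are isometric if and only if $\kappa_{d'}\circ\pi=\kappa_d$ for some $\pi\in G$;
\item[(2)] for every $\eta>0$ there is $\pi\in G$ with $\|\kappa_{d'}\circ\pi-\kappa_d\|_\infty\le\eta$.
\end{enumerate}
\end{thm}
\begin{pf}
Let $\Gamma_0$ be the graph whose vertices are the \emph{positions} $(w,i)\in\N\times\{0,1\}$ and the nonempty finite sets of positions, each set being adjacent to its elements. Given $d$, we define a colouring $\chi_d$. The set $s\times\{0,1\}$ has colour $c(s)$. Three further colours are given, respectively, to the positions, to the sets $\{(w,1_u(w))\colon w\in s\}$ with $(s,u)\in\mathcal P$, and to all remaining sets. Through a fixed injection, we regard all these colours as irrational numbers in $[0,1]$. Put
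$$p_d(w,i)=\tfrac12+\tfrac{(-1)^i}4\min\big(1,\sqrt{c(\{w\})}\big),$$
and $p_d=\frac12$ on the other vertices.

An automorphism $\pi$ of $\Gamma_0$ with $\chi_{d'}\circ\pi=\chi_d$ is determined by its action on positions, and it permutes the pairs $\{w\}\times\{0,1\}$. So these automorphisms are exactly those induced by the maps
$$(w,i)\mapsto\big(j(w),\ i+1_t(j(w))\bmod2\big),$$
where $(j,t)$ satisfies \eqref{iso}. For such a $\pi$,
\begin{equation}\label{sum}
\sum_v\big(p_{d'}(\pi v)-p_d(v)\big)^2=\frac12\sum_{w\in t}\min\big(1,c'(\{w\})\big),
\end{equation}
which is finite exactly when $\delta'(t)<\infty$.

Obtain $\Gamma_{n+1}$ from $\Gamma_n$ as follows. For each finite $F\subset\Gamma_n$, each $\lambda\in\Lambda$ and each $q\in\Q\cap[0,1]$, add a vertex adjacent exactly to $F$, at which $p_d=\lambda$ and $\chi_d=q$. Let $\Gamma=\bigcup\Gamma_n$. Every automorphism of $\Gamma_0$ extends to one of $\Gamma$ which preserves $\lambda$ and $q$ on the new vertices. Conversely, an automorphism of $\Gamma$ with $\chi_{d'}\circ\pi=\chi_d$ preserves $\Gamma_0$, the set of vertices of irrational colour. By Proposition \ref{systems}, $M_d$ and $M_{d'}$ are therefore isometric if and only if some automorphism of $\Gamma$ satisfies $\chi_{d'}\circ\pi=\chi_d$ and makes the left side of \eqref{sum} finite.

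The pair $(\Gamma,p_d)$ has the extension property. A back-and-forth argument which always takes the first suitable vertex gives an isomorphism $\varphi_d\colon(V,p)\to(\Gamma,p_d)$, Borel in $d$. Then $\kappa_d=\chi_d\circ\varphi_d$ satisfies (1).

Finally, the vertex in the extension property can be chosen with any prescribed rational value of $\kappa_d$, and the same holds for $\kappa_{d'}$. So another back-and-forth argument gives an automorphism which preserves $p$ and matches $\kappa_d$ with $\kappa_{d'}$ up to $\eta$. This is (2).
\end{pf}

\noindent{\bf Remark:} Other small groups are known to induce $E_u$. Ding, Li and Peng \cite{DLP} use one which embeds continuously in a product of countable groups, and Hevessy and Vejnar \cite{HV} use the nonsingular homeomorphisms of the Hilbert cube. What matters below is that $G$ is determined by a graph and a measure class, both of which a polynomial can detect.

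\section{The computation}
Let $K=\{0,1\}^V$, and let $\mu$ be the product measure for which the coordinate $\omega_v$ equals $1$ with probability $p(v)$. It is nonatomic and has full support. A permutation $\pi$ of $V$ acts on $K$ by $(\pi\omega)_{\pi v}=\omega_v$.

\begin{thm*}\emph{(Kakutani \cite{Kak})}
Two product measures on $\{0,1\}^V$ with parameters $p(v),p'(v)\in[\frac14,\frac34]$ are equivalent if and only if $\sum(p(v)-p'(v))^2<\infty$.
\end{thm*}

Thus $G$ consists of the automorphisms $\pi$ of $V$ for which $\pi_*\mu$ is equivalent to $\mu$. This condition is recognized by means of the next lemma.

\begin{lem}\label{class}
Let $r\in\{1,2\}$, let $\pi$ be a permutation of $V$, and let $U$ be a linear isometry of $L_r(\mu)$ such that $\int\omega_{\pi v}|Ux|^r\,d\mu=\int\omega_v|x|^r\,d\mu$ for all $v$ and $x$. Then $\pi_*\mu$ is equivalent to $\mu$.
\end{lem}
\begin{pf}
For $i=0,1$, the hypothesis shows that $U$ sends functions supported in $\{\omega_v=i\}$ to functions supported in $\{\omega_{\pi v}=i\}$. Hence $U(\omega_vx)=\omega_{\pi v}Ux$. For a cylinder $C$ we get $U1_C=1_{\pi C}\,U1$, and so $\mu(C)=\int_{\pi C}|U1|^r\,d\mu$. This means that $\pi_*\mu=|U1|^r\mu$. The same argument applies to $U^{-1}$ and $\pi^{-1}$.
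\end{pf}

Let $S$ be the disjoint union of $V$ and $K$, and let $m$ be the measure on $S$ which is the counting measure on $V$ and $\mu$ on $K$. Thus $L_r(m)=\ell_r(V)\oplus_rL_r(\mu)$; we write $e_v$ for the unit vectors of $\ell_r(V)$. Fix $0<\eps<\frac1{12}$. For $\kappa\in[0,1]^V$, define a symmetric kernel $k=k_\kappa$ on $S\times S$ by
\begin{align*}
k(v,v)&=1+\eps(2+\kappa(v)),\\
k(v,w)&=1+\eps\quad\text{if $v$ and $w$ are adjacent},\\
k(v,\omega)&=1+\eps\omega_v\quad\text{for }v\in V,\ \omega\in K,
\end{align*}
and $k=1$ at all other pairs. Note that $1\le k\le1+3\eps$. For $g,g'\in L_1(m)$, put $\Phi(g,g')=\iint k(\xi,\xi')g(\xi)g'(\xi')\,dm(\xi)\,dm(\xi')$. On $L_2(m)$, define
$$Q_\kappa(u)=\Phi(u^2,u^2),\qquad\|u\|_\kappa=Q_\kappa(u)^{1/4}.$$
Then $Q=Q_\kappa$ is a continuous homogeneous polynomial of degree $4$, and $|u|\le\|u\|_\kappa\le(1+\eps)|u|$. We have
\begin{equation}\label{expand}
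\begin{split}
Q(u+th)=Q(u)&+4t\,\Phi(u^2,uh)+t^2\big(2\Phi(u^2,h^2)+4\Phi(uh,uh)\big)\\
&+4t^3\,\Phi(uh,h^2)+t^4Q(h).
\end{split}
\end{equation}
Here $\Phi(u^2,h^2)\ge|u|^2|h|^2$ and $\Phi(uh,uh)\ge-3\eps|u|^2|h|^2$, so the coefficient of $t^2$ is at least $|u|^2|h|^2$. Therefore $Q$ is convex, and $\|\cdot\|_\kappa$ is a norm. Moreover $Q(u+h)+Q(u-h)-2Q(u)$ lies between two positive constant multiples of $|h|^2(|u|^2+|h|^2)$, so this norm is uniformly convex and uniformly smooth.

For $\pi\in G$, the measure $\pi_*m$ is equivalent to $m$, and
$$U_\pi u=\Big(\frac{d\pi_*m}{dm}\Big)^{1/r}\,u\circ\pi^{-1}$$
defines an isometry of $L_r(m)$ with $|U_\pi u|^r\,m=\pi_*(|u|^r\,m)$. Also $k_{\kappa'}(\pi\xi,\pi\xi')=k_{\kappa'\circ\pi}(\xi,\xi')$, and $k_\kappa\le(1+\|\kappa-\kappa'\|_\infty)k_{\kappa'}$. Taking $r=2$, we obtain
\begin{equation}\label{easy}
\|U_\pi u\|_{\kappa'}=\|u\|_{\kappa'\circ\pi},\qquad\|u\|_\kappa\le(1+\|\kappa-\kappa'\|_\infty)\,\|u\|_{\kappa'}.
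\end{equation}

To analyse an arbitrary isometry we use isometric reflections. Call $y\ne0$ a \emph{reflection vector} if there is a closed hyperplane $L$ such that $\|u+y\|_\kappa=\|u-y\|_\kappa$ for all $u\in L$.

\begin{lem}\label{refl}
The reflection vectors are the nonzero multiples of the $e_v$. The only hyperplane associated with a multiple of $e_v$ is $\{u\colon u(v)=0\}$.
\end{lem}
\begin{pf}
Clearly $e_v$ is a reflection vector for this hyperplane. Let $y$ be any reflection vector, with hyperplane $L$. For $u\in L$ the polynomial $t\mapsto Q(u+ty)$ is even, so \eqref{expand} gives
$$\Phi(u^2,uy)=0,\qquad\Phi(uy,y^2)=0.$$
Put $\psi(\xi)=\int k(\xi,\cdot)\,y^2\,dm$, a bounded and strictly positive function. The second equation shows that $L$ is the orthogonal complement of $\psi y$. This proves the uniqueness of $L$, and shows that $e_v\in L$ whenever $y(v)=0$.

Take $u\in L\cap\ell_2(V)$ and $x\in L\cap L_2(\mu)$. These have disjoint supports, so applying the first equation to $u+tx$ and comparing powers of $t$ gives
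\begin{equation}\label{two}
\Phi(x^2,uy)=0,\qquad\Phi(u^2,xy)=0.
\end{equation}
As $\mu$ is nonatomic, any measurable $C\subset K$ splits into two parts on which $\psi y$ has the same integral. So we may take $x^2=1_C$. The first equation in \eqref{two} then shows that
$$\sum_v(1+\eps\omega_v)\,u(v)y(v)=0$$
for almost every $\omega$, hence for every $\omega$ by continuity. Changing one coordinate of $\omega$, we find that $u(v)y(v)=0$ for all $v$. Since $L$ meets every two-dimensional subspace nontrivially, $y$ is nonzero at no more than one vertex.

Suppose that $C=\{\omega\in K\colon y(\omega)\ne0\}$ has positive measure. If $y(v)=0$, the second equation in \eqref{two}, with $u=e_v$, says that $(1+\eps\omega_v)y$ is orthogonal to $L\cap L_2(\mu)$. It is therefore a multiple of $\psi y$ on $K$, and $(1+\eps\omega_v)/\psi$ is almost everywhere constant on $C$. Pass to a subset of $C$ of positive measure on which one such coordinate $\omega_v$ is constant. On that subset $\psi$ is almost everywhere constant, and hence so are all the coordinates except possibly one. This is impossible, as $\mu$ is nonatomic. So $y$ is a multiple of some $e_v$.
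\end{pf}

\begin{prop}\label{hilb}
The norms $\|\cdot\|_\kappa$ and $\|\cdot\|_{\kappa'}$ are isometric if and only if $\kappa'\circ\pi=\kappa$ for some $\pi\in G$.
\end{prop}
\begin{pf}
One implication follows from \eqref{easy}. For the other, let $T$ be a linear isometry from the first norm to the second. By Lemma \ref{refl}, $Te_v=\lambda_ve_{\pi v}$ for some permutation $\pi$ of $V$, and $T$ maps $\{u(v)=0\}$ onto $\{u(\pi v)=0\}$. So $T$ maps $L_2(\mu)$ onto itself, and on this subspace both norms equal $|\cdot|$. For $x\in L_2(\mu)$,
$$Q_\kappa(x+te_v)=|x|^4+2t^2\int(1+\eps\omega_v)x^2\,d\mu+t^4k_\kappa(v,v).$$
Comparing the coefficients of $t^2$, we get
$$\int(1+\eps\omega_v)x^2\,d\mu=\lambda_v^2\int(1+\eps\omega_{\pi v})(Tx)^2\,d\mu.$$
Taking the infimum over unit vectors $x$ gives $\lambda_v^2=1$. Lemma \ref{class} now shows that $\pi_*\mu$ is equivalent to $\mu$. The coefficients of $t^4$ give $\kappa'(\pi v)=\kappa(v)$. Finally $Q_\kappa(\pm e_v\pm e_w)=k(v,v)+k(w,w)+2k(v,w)$ for $v\ne w$, so $\pi$ is an automorphism of the graph. Hence $\pi\in G$.
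\end{pf}

\begin{pf}[Proof of Theorem A]
We may assume that $\eps<\frac1{12}$. Identify $L_2(m)$ with $\ell_2$ and let $N_d=\|\cdot\|_{\kappa_d}$. This family is Borel, and we have checked (1). Assertion (2) follows from Theorem \ref{colour}(2) and \eqref{easy}. Assertion (3) follows from Theorem \ref{colour}(1) and Proposition \ref{hilb}.
\end{pf}

\section{Other isomorphism classes}
We first treat $L_1[0,1]$, which is isomorphic to $L_1(m)$. With the same kernel, define on $L_1(m)$ the norm
$$n_\kappa(u)=\sup_{v\in V}\int k_\kappa(v,\cdot)\,|u|\,dm,$$
where $|u|$ now denotes the absolute value. The difference $n_\kappa-\|\cdot\|_1$ is a seminorm bounded by $3\eps\|\cdot\|_1$. The relations \eqref{easy} hold for these norms too, with $r=1$.

\begin{prop}\label{lone}
The norms $n_\kappa$ and $n_{\kappa'}$ are isometric if and only if $\kappa'\circ\pi=\kappa$ for some $\pi\in G$.
\end{prop}
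\begin{pf}
Again only one implication needs a proof. Write $n=n_\kappa$. Since $k(v,v)\ge k(w,v)+\eps$ for $w\ne v$, we have, for each $h$ and all small $t$,
\begin{equation}\label{corner}
n(e_v+th)=k(v,v)(1+th(v))+|t|\int_{S\setminus\{v\}}k(v,\cdot)\,|h|\,dm.
\end{equation}
Call $u\ne0$ a \emph{corner} if, for every $h$,
$$\lim_{t\to0^+}\frac{n(u+th)+n(u-th)-2n(u)}{2t}\ge\frac12\inf_{\lambda\in\R}n(h-\lambda u).$$
By \eqref{corner}, the nonzero multiples of the $e_v$ are corners. Any other $u\neq0$ can be written $\alpha u_1+\beta u_2$, where $\alpha,\beta>0$ and $u_1,u_2$ are disjointly supported unit vectors of $L_1(m)$. Take $h=u_1-u_2$. Then $\|u\pm th\|_1=\|u\|_1$ for small $t$, so the limit above is at most $3\eps\|h\|_1=6\eps<\frac12$. On the other hand $n(h-\lambda u)\ge|1-\lambda\alpha|+|1+\lambda\beta|\ge1$ for all $\lambda$. So $u$ is not a corner.

A linear isometry $T$ from $n_\kappa$ to $n_{\kappa'}$ therefore satisfies $Te_v=\lambda_ve_{\pi v}$ for some permutation $\pi$. The odd part of \eqref{corner} shows that $h(v)=0$ if and only if $(Th)(\pi v)=0$, so $T$ maps $L_1(\mu)$ onto itself. The even part shows that
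$$\int_{S\setminus\{v\}}k_\kappa(v,\cdot)\,|h|\,dm=\int_{S\setminus\{\pi v\}}k_{\kappa'}(\pi v,\cdot)\,|Th|\,dm.$$
For $h=e_w$ and $v\ne w$, this reads $k_\kappa(v,w)=|\lambda_w|\,k_{\kappa'}(\pi v,\pi w)$. Minimizing over $v$ gives $|\lambda_w|=1$, and so $\pi\in\mathrm{Aut}(V)$. As $n(e_v)=k(v,v)$, we also get $\kappa'\circ\pi=\kappa$.

For $h\in L_1(\mu)$, the same identity reads
$$\int(1+\eps\omega_v)|h|\,d\mu=\int(1+\eps\omega_{\pi v})|Th|\,d\mu.$$
The functions $\omega_v-p(v)$ are orthogonal and uniformly bounded, so they tend to $0$ weak$^*$ in $L_\infty(\mu)$ as $v$ leaves every finite set. Moreover $p$ takes its maximal value $\frac34$ infinitely often. Taking upper limits, we get $(1+\frac34\eps)\|h\|_1=(1+\frac34\eps)\|Th\|_1$. So Lemma \ref{class} applies, and $\pi\in G$.
\end{pf}

Recall that an \emph{$L$-projection} is a projection $P$ such that $\|x\|=\|Px\|+\|x-Px\|$ for all $x$. Any two $L$-projections on a Banach space commute \cite[Theorem I.1.10]{HWW}.

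\medskip
\begin{pf}[Proof of Theorem B(1)]
Write $X$, up to isomorphism, as $Y\oplus L_r(m)$ with $r=2$ or $r=1$. Let $Z_d$ be $L_r(m)$ with the norm $\|\cdot\|_{\kappa_d}$ or $n_{\kappa_d}$, respectively. The $Z_d$ are pairwise almost isometric, and $Z_d$, $Z_{d'}$ are isometric exactly when $M_d$, $M_{d'}$ are. Give $Y$ an equivalent strictly convex norm, which is possible by separability. The spaces $Y\oplus_1Z_d$ form a Borel family of pairwise almost isometric renormings of $X$. It remains to show that $Y$ can be cancelled.

So suppose that a space has two decompositions $Y\oplus_1Z=Y'\oplus_1Z'$, with $Y'$ isometric to $Y$. Let $P,P'$ be the corresponding $L$-projections onto $Y,Y'$. They commute, and a strictly convex space has no $L$-projections except $0$ and the identity. Hence $PP'\in\{0,P\}$ and $PP'\in\{0,P'\}$. If $PP'\ne0$, then $P=P'$ and $Z=Z'$. If $PP'=0$, then $Z=Y'\oplus_1(Z\cap Z')$ and $Z'=Y\oplus_1(Z\cap Z')$. In both cases $Z$ and $Z'$ are isometric.
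\end{pf}

For the negative part we use two known results. Let $=^+$ be the relation on $\R^\N$ of having the same range. It is classifiable by countable structures, so it Borel reduces to $E_u$.

\begin{thm*}\emph{(Hjorth \cite{Hjo}; see \cite[Chapter 17]{Kan})}
The relation $=^+$ does not Borel reduce to the orbit relation of a Borel action of a Polish group which has a compatible complete left-invariant metric.
\end{thm*}

\begin{thm*}\emph{(Argyros et al.\ \cite{AFH}, building on \cite{AH})}
Every separable uniformly convex space embeds isomorphically into a space whose dual is isomorphic to $\ell_1$ and on which every operator is a compact perturbation of a multiple of the identity.
\end{thm*}

\begin{pf}[Proof of Theorem B(2)]
If the dual of a space is isomorphic to $\ell_1$, its compact operators are limits of finite rank operators and form a separable space. So the last theorem, applied to $\ell_2$, gives the required example.

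Now let $X$ have a separable algebra of operators. Then $GL(X)$ is a Polish group in the norm topology. Any compatible left-invariant metric on it is complete. Indeed, let $g_n^{-1}g_l\to I$ as $n,l\to\infty$. After a left translation and the removal of finitely many terms, we may assume that $\|g_n-I\|\le\frac12$ for all $n$. Then $\|g_l-g_n\|\le\frac32\|g_n^{-1}g_l-I\|$, so $(g_n)$ converges to an invertible operator. This group acts in a Borel way on the standard Borel space of equivalent norms on $X$, and its orbits are the isometry classes.

If isometry were complete on the spaces isomorphic to $X$, there would be a Borel reduction $a\mapsto Y_a\subset C[0,1]$ of $=^+$ to isometry, with every $Y_a$ isomorphic to $X$. Let $R_a$ be the set of isomorphisms from $X$ onto $Y_a$. The set $\{(a,T)\colon T\in R_a\}$ is Borel, for the Borel structure of the strong operator topology. Since $GL(X)$ acts simply transitively on $R_a$, the ideal of meagre sets of $GL(X)$ transfers to $R_a$. If $D$ is a Borel set of pairs $(a,T)$, then $D_a\cap R_a$ is meagre if and only if $\{g\colon(a,Tg)\in D\}$ is meagre for some, equivalently for all, $T\in R_a$. This condition on $a$ is both analytic and coanalytic, hence Borel.

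The uniformization theorem for large sections \cite[Theorem 18.6]{Kec} now gives a Borel choice of $T_a\in R_a$. Sending $a$ to the norm $x\mapsto\|T_ax\|$ reduces $=^+$ to the orbit relation of $GL(X)$, which contradicts Hjorth's theorem.
\end{pf}

Theorem B does not characterize the spaces on whose renormings isometry is complete. In particular, we do not know the answer for $c_0$, or for $\ell_p$ with $p\ne2$. Our construction relies on the action of $G$ on a nonatomic measure space, and we see no substitute for this action in those sequence spaces.

\end{document}
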